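# Reinhardt's perimeter and width problems for powers of two: the deficit is $\exp(-n^{1+o(1)})$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A convex $n$-gon of diameter one has perimeter at most $2n\sin\frac{\pi}{2n}$ and width at most $\cos\frac{\pi}{2n}$. These bounds are attained unless $n$ is a power of two. For powers of two, the best known general constructions miss them by $\exp(-\Theta(\log^2 n))$. We prove that the true deficits lie between $\exp(-Cn\log n)$ and $\exp(-cn/\log^2 n)$. The same holds for the perimeter of equilateral polygons, where the best known bound was $O(n^{-4})$. The main ingredient is a local limit theorem for signed sums of roots of unity at almost exponentially small scales. We also describe the perimeter maximizers for every power of two $n\ge128$, and show that there are at least $2^{n-o(n)}$ strict local maximizers.

## 1. Introduction

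A polygon is *small* if its diameter is at most one. In 1922 Reinhardt [11] studied the small convex $n$-gons of largest area and of largest perimeter. He solved the area problem for odd $n$, and Trela [13] recently solved it for even $n$. Reinhardt solved the perimeter problem except when $n$ is a power of two. This paper concerns that remaining case.

Let $L_n$ and $W_n$ be the suprema of the perimeter and of the width of small convex $n$-gons. Let $E_n$ be the supremum of the perimeter of the equilateral ones. Then [4, 11]
$$
E_n\le L_n\le \overline L_n:=2n\sin\frac{\pi}{2n},\qquad W_n\le \overline W_n:=\cos\frac{\pi}{2n}.
$$
The bounds $\overline L_n$ and $\overline W_n$ are attained exactly when $n$ has an odd prime factor.

### Previous results for $n=2^s$

The values $L_n$ and $W_n$ are known for $n\le8$; see [2, 3, 4]. Guo and Luo [8] determined $L_{16}$, $L_{32}$ and $L_{64}$ by computer-assisted proofs, following computations of Bingane [5] and of Mulansky and Potschka [9].

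For general $s$, the best estimates are due to Xue, Lian, Wang and Zhang [14] (see also [5]):
$$
\overline L_n-L_n=O(\pi^{2s}n^{-s-5}),\qquad \overline W_n-W_n=O(\pi^{s}n^{-(s+7)/2}).
$$
Both bounds have the form $\exp(-\Theta(\log^2 n))$. Bingane and Audet [6] proved $\overline L_n-E_n=O(n^{-4})$. We know of no earlier lower bound on these deficits for general $s$, other than positivity.

### New results

Throughout, $n=2^s\ge128$, $\theta=\pi/n$ and $\zeta=e^{i\theta}$. The letters $c,C$ denote positive absolute constants, and all implied constants are absolute.

**Theorem 1.** *Each of the deficits $\overline L_n-L_n$, $\overline W_n-W_n$ and $\overline L_n-E_n$ lies between*
$$
\exp(-Cn\log n)\qquad\text{and}\qquad \exp(-cn/\log^2 n).
$$

A *code* is a vector $\varepsilon\in\{\pm1\}^n$. Put
$$
S(\varepsilon)=\sum_{j=0}^{n-1}\varepsilon_j\zeta^j,\qquad \mu_n=\min_\varepsilon|S(\varepsilon)|.
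$$
The pigeonhole principle gives exponentially small sums with coefficients in $\{0,\pm1\}$, but the geometry requires every coefficient to be $\pm1$. The next theorem supplies such sums.

**Theorem 2.** *For large $n$, uniformly in $z\in\mathbb C$ and $\exp(-cn/\log^2 n)\le r\le1$,*
$$
2^{-n}\,\#\{\varepsilon:|S(\varepsilon)-z|\le r\}=\frac{r^2}{n}\left(e^{-|z|^2/n}+O(n^{-1/2})\right).
$$

The number $\mu_n$ determines all three deficits up to absolute constants.

**Theorem 3.** *We have*
$$
\frac{\mu_n^2}{22n^4}\le\overline L_n-L_n\le\frac{13\mu_n^2}{n^4},\qquad
\frac{\mu_n}{10n^3}\le\overline W_n-W_n\le\frac{7\mu_n}{n^3},\qquad
\frac{c\mu_n}{n^2}\le\overline L_n-E_n\le\frac{C\mu_n}{n^2}.
$$

Suppose that a convex polygon $P$ has $n$ sides, no two of them parallel. List its counterclockwise side vectors and their negatives in counterclockwise order as $e_0,\dots,e_{2n-1}$. We say that $P$ *has code $\varepsilon$* if, for some choice of $e_0$, its side vectors are $\varepsilon_je_j$ for $0\le j<n$. Call a code *balanced* if $|S(\varepsilon)|\le1/20$.

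**Theorem 4.**

1. *For each balanced code $\varepsilon$ there is, up to congruence, exactly one small polygon $P_\varepsilon$ of largest perimeter with code $\varepsilon$. All $2n$ vertices of $P_\varepsilon-P_\varepsilon$ lie on the unit circle. Modulo congruence, $P_\varepsilon$ is a strict local maximizer of perimeter among all small convex $n$-gons, and*
$$
\frac{|S(\varepsilon)|^2}{22n^4}\le\overline L_n-\operatorname{per}P_\varepsilon\le\frac{13|S(\varepsilon)|^2}{n^4}.
$$
2. *The value $L_n$ is attained, and every maximizer is congruent to some $P_\varepsilon$ with $|S(\varepsilon)|\le16\mu_n$.*
3. *There are at least $2^{n-o(n)}$ pairwise noncongruent strict local maximizers with perimeter within $\exp(-cn/\log^2n)$ of $\overline L_n$.*

The polygon $P_\varepsilon$ is given by the unique solution of the explicit system (4.1) below.

### Sources of the method

The one deep result we use is the following.

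**Reverse Minkowski theorem** (Regev and Stephens-Davidowitz [10, Theorem 1.2]). *Let $\Lambda$ be a Euclidean lattice of rank $m$ in which every nonzero sublattice has covolume at least $1$. If $\tau\ge10(\log m+2)$, then $\sum_{x\in\Lambda}e^{-\pi\tau^2|x|^2}\le3/2$.*

The threshold has recently been improved to $\tau=O(\sqrt{\log m})$; see the preprint [15]. With that input, our proof gives $\log n$ in place of $\log^2n$ in Theorems 1, 2 and 4. The results as stated above use only [10].

Lemma 6 uses the canonical filtration of Stuhler [12] and Grayson [7]. The splitting into blocks in (2.2) is akin to an argument of Alon, Linial and Meshulam [1] on additive bases. Sign codes go back to Reinhardt, and we use their formulation through difference bodies from [9]. The identity (3.5) and the outline of Section 4 follow Guo and Luo [8]. Their case-by-case certificates are replaced here by the uniform Lemma 9.

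We identify $\mathbb R^2$ with $\mathbb C$ and write $\langle z,w\rangle=\operatorname{Re}(\bar zw)$. Unmarked sums over $j$ or $k$ run from $0$ to $n-1$.

## 2. Signed sums of roots of unity

**Lemma 5.** *We have $n^{-n/4}\le\mu_n\le\pi^s2^{-s(s+1)/2}$. In particular, $\mu_n<10^{-4}$ and $\mu_n=O(n^{-2})$.*

*Proof.* The polynomial $x^n+1$ is irreducible, so $S(\varepsilon)$ is a nonzero algebraic integer. By Parseval's identity, the squared moduli of its images under the $n$ embeddings of $\mathbb Q(\zeta)$ sum to $n^2$. Two of these images have modulus $|S(\varepsilon)|$. The norm has absolute value at least one, so the AM–GM inequality gives
$$
1\le|S(\varepsilon)|^2\left(\frac{n^2}{n-2}\right)^{(n-2)/2}\le e\,n^{n/2-1}|S(\varepsilon)|^2\le n^{n/2}|S(\varepsilon)|^2.
$$

For the upper bound, take the Thue–Morse code, formed by the coefficients of $\prod_{k=0}^{s-1}(1-x^{2^k})$, and use $|1-\zeta^{2^k}|\le\pi2^{k-s}$. ∎

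The proof of Theorem 2 must control the characteristic function of $S$ at almost exponentially large frequencies. We do this by bounding its integral by a theta series.

Let $m\ge2$ be a power of two and let $\omega=e^{i\pi/m}$. Define
$$
A:\mathbb C\to\mathbb R^m,\qquad At=(\langle t,\omega^l\rangle)_{0\le l<m}.
$$
Then $|At|^2=m|t|^2/2$. Write $x=x_V+x_\perp$ for the orthogonal decomposition with respect to the plane $V=A\mathbb C$, and put
$$
\kappa=2^{-m},\qquad q(x)=|x_\perp|^2+\kappa^2|x_V|^2.
$$

**Lemma 6.** *With respect to the quadratic form $16q$, every nonzero sublattice of $\mathbb Z^m$ has covolume at least $1$.*

*Proof.* The covolume of $\mathbb Z^m$ itself is $4^m\kappa^2=1$.

Let $T(x_0,\dots,x_{m-1})=(x_1,\dots,x_{m-1},-x_0)$. This map is orthogonal, preserves $\mathbb Z^m$, and satisfies $TAt=A(\bar\omega t)$. Hence it preserves $V$ and $q$. Its characteristic polynomial $x^m+1$ is irreducible over $\mathbb Q$, so it has no nonzero proper rational invariant subspace.

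For a subspace $Y\subseteq\mathbb Q^m$, let $h(Y)$ be the logarithm of the covolume of $Y\cap\mathbb Z^m$, with $h(0)=0$. This function satisfies the standard inequality [7, 12]
$$
h(Y+Y')+h(Y\cap Y')\le h(Y)+h(Y').
$$
Let $\lambda$ be the minimum of $h(Y)/\dim Y$ over $Y\ne0$. It is attained because only finitely many sublattices have covolume below a given bound.

The function $h(Y)-\lambda\dim Y$ is nonnegative and satisfies the same inequality. The subspaces on which it vanishes are therefore closed under sums. The largest of them is nonzero and $T$-invariant, so it equals $\mathbb Q^m$. Thus $\lambda=0$. ∎

### Proof of Theorem 2

Put $\tau=10(\log n+2)$. Let $M$ be the power of two with $32\tau^2\le M<64\tau^2$, and set
$$
m=n/M,\qquad a=\pi M/2\ge32\tau^2.
$$
For large $n$ we have $m\ge2$, and $\omega=\zeta^M$. Define $\eta>0$ by $\eta^2/(1+\eta^2)=\kappa^2$. Then $\eta\le2^{1-m}$, which decays faster than every power of $n$.

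**Step 1: the theta series.** Lemma 6 and the reverse Minkowski theorem give $\sum_{K\ne0}e^{-16\pi\tau^2q(K)}\le1/2$, where $K$ runs over $\mathbb Z^m$. Lemma 6 in rank one gives $16q(K)\ge1$ for $K\ne0$. Hence
$$
\sum_{K\ne0}e^{-\pi aq(K)}\le\tfrac12e^{-\pi\tau^2}\le\frac1n. \tag{2.1}
$$

**Step 2: large frequencies.** Let $\varepsilon$ be uniformly random. Let $\Gamma$ be an independent complex Gaussian with density $e^{-|z|^2/n}/(\pi n)$. Put
$$
\Phi(t)=\mathbb E\,e^{i\pi\langle t,S\rangle}=\prod_{j=0}^{n-1}\cos(\pi\langle t,\zeta^j\rangle),\qquad
\varphi(t)=\mathbb E\,e^{i\pi\langle t,\Gamma\rangle}=e^{-\pi^2n|t|^2/4}.
$$
Note that $\varphi(t)=e^{-\pi a|At|^2}$ and $\int_{\mathbb C}\varphi=4/(\pi n)$.

Let $N(t)$ be the Euclidean distance from $At$ to $\mathbb Z^m$. Group the factors of $\Phi$ by the residue of $j$ modulo $M$. The inequality $|\cos\pi x|\le\exp(-\frac{\pi^2}{2}\operatorname{dist}(x,\mathbb Z)^2)$, followed by AM–GM, gives
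$$
|\Phi(t)|\le\prod_{k=0}^{M-1}e^{-\pi^2N(\zeta^{-k}t)^2/2}\le\frac1M\sum_{k=0}^{M-1}e^{-\pi aN(\zeta^{-k}t)^2}. \tag{2.2}
$$
The weight $\varphi(\eta t)$ and the region $|t|>1/2$ are invariant under rotations. Therefore
$$
\int_{|t|>1/2}|\Phi(t)|\varphi(\eta t)\,dt
\le\sum_{K\in\mathbb Z^m}\int_{|t|>1/2}e^{-\pi a(|At-K|^2+\eta^2|At|^2)}\,dt.
$$

The term $K=0$ is at most $\frac4{\pi n}e^{-\pi^2n/16}$. For the other terms, complete the square:
$$
|At-K|^2+\eta^2|At|^2=q(K)+(1+\eta^2)\Bigl|At-\frac{K_V}{1+\eta^2}\Bigr|^2.
$$
Integrating over all of $\mathbb C$ bounds the term indexed by $K$ by $\frac4{\pi n}e^{-\pi aq(K)}$. By (2.1),
$$
\int_{|t|>1/2}|\Phi(t)|\varphi(\eta t)\,dt=O(n^{-2}). \tag{2.3}
$$

**Step 3: small frequencies.** For $|y|\le\pi/2$ we have $\max(0,1-Cy^4)\le e^{y^2/2}\cos y\le1$. It follows that
$$
|\Phi(t)-\varphi(t)|\le Cn|t|^4\varphi(t)\qquad(|t|\le1/2).
$$
The right side has integral $O(n^{-2})$. Together with (2.3), this shows that the characteristic functions of $S+\eta\Gamma$ and $\sqrt{1+\eta^2}\,\Gamma$ differ by $O(n^{-2})$ in $L^1$. By Fourier inversion, the density of $S+\eta\Gamma$ is
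$$
\frac1{\pi n}\left(e^{-|z|^2/n}+O(1/n)\right), \tag{2.4}
$$
uniformly in $z$.

**Step 4: removing the smoothing.** Let $\sqrt\eta\le r\le1$. For large $n$,
$$
\mathbb P(\eta|\Gamma|>r/n)=e^{-r^2/(n^3\eta^2)}\le e^{-1/(n^3\eta)}\le\eta/n^2\le r^2/n^2.
$$
Up to this error, $\mathbb P(|S-z|\le r)$ lies between the two probabilities $\mathbb P(|S+\eta\Gamma-z|\le r\pm r/n)$. Now integrate (2.4) over these two discs. The function $e^{-|z|^2/n}$ has gradient $O(n^{-1/2})$, so the asserted formula follows. Finally, $\sqrt\eta\le2^{(1-m)/2}\le\exp(-cn/\tau^2)$. ∎

The proof used only that the reverse Minkowski inequality holds with parameter $\tau$, and that $\log n\le\tau^2=O(\log^2n)$. This justifies the remark about [15] in the introduction.

## 3. Polygons and codes

### Difference bodies

Extend a code by $\varepsilon_{j+n}=-\varepsilon_j$, and put $b_j=(\varepsilon_{j-1}-\varepsilon_j)/2\in\{0,\pm1\}$. If $z_n=-z_0$, summation by parts gives
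$$
\sum_j\varepsilon_j(z_{j+1}-z_j)=2\sum_jb_jz_j. \tag{3.1}
$$
In particular,
$$
f=f(\varepsilon):=\Bigl|\sum_jb_j\zeta^j\Bigr|=\sin\frac\theta2\,|S(\varepsilon)|,\qquad \frac3{2n}\le\sin\frac\theta2\le\frac\pi{2n}. \tag{3.2}
$$
A balanced code has $f<1/(12n)<10^{-3}$. Write $f_*=\mu_n\sin(\theta/2)$ for the least value of $f$. By Lemma 5, a code attaining it is balanced.

Let $P$ be a convex polygon with at most $n$ sides. Its difference body $P-P$ has $2n'\le2n$ vertices $z_j$, listed counterclockwise with $z_{j+n'}=-z_j$. Put $e_j=z_{j+1}-z_j$. Then
$$
\operatorname{diam}P=\max_j|z_j|,\qquad \operatorname{per}P=\sum_{0\le j<n'}|e_j|,
$$
and the width of $P$ is the least distance from $0$ to a side line of $P-P$.

A *frame* is a sequence with $z_{j+n}=-z_j$ that lists the vertices of a strictly convex $2n$-gon counterclockwise. This is an open condition on $z_0,\dots,z_{n-1}$. A frame is *$\varepsilon$-closed* if $\sum_jb_jz_j=0$.

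If $n'=n$, then $P$ has $n$ sides, no two parallel. It therefore has a code $\varepsilon$, and its frame is $\varepsilon$-closed by (3.1).

Conversely, take an $\varepsilon$-closed frame. The vectors $\varepsilon_je_j$, $0\le j<n$, are pairwise nonparallel and sum to zero. Sorted by direction, they are the sides of a convex $n$-gon with code $\varepsilon$, unique up to translation. Its difference body has the given frame.

### Frames on the unit circle

Let
$$
H=\Bigl\{\delta\in\mathbb R^n:\sum_k\delta_k=0\Bigr\},\qquad
\|\delta\|=\Bigl(n\sum_k\delta_k^2\Bigr)^{1/2}\ge\|\delta\|_1,
$$
and let $\Sigma=\{\delta\in H:\delta_k\ge-\theta\text{ for all }k\}$. For $\delta\in\Sigma$ define
$$
z_j(\delta)=\zeta^je^{i(\delta_0+\dots+\delta_{j-1})},\qquad
F(\delta)=\sum_jb_jz_j(\delta),\qquad
c_k(\delta)=\sum_{k<j<n}b_jz_j(\delta),
$$
$$
G(\delta)=\overline L_n-\sum_k2\sin\frac{\theta+\delta_k}{2}.
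$$
If $F(\delta)=0$ and every $\delta_k>-\theta$, we obtain a small polygon with code $\varepsilon$. It has perimeter $\overline L_n-G(\delta)$ and width $\min_k\cos\frac{\theta+\delta_k}2$.

**Lemma 7.** *For $\delta\in\Sigma$ and $v,v'\in H$,*
$$
|DF(\delta)v|\le3\|v\|_1,\qquad |Dc_k(\delta)v|\le3\|v\|_1,\qquad |D^2F(\delta)(v,v')|\le3\|v\|_1\|v'\|_1.
$$
*Moreover,*
$$
\frac{\|\delta\|^2}{4n^2}\le G(\delta)\le\frac{\theta+\|\delta\|_\infty}{8n}\,\|\delta\|^2. \tag{3.3}
$$

*Proof.* With $z_j=z_j(\delta)$, summation by parts gives
$$
2c_k=\varepsilon_kz_{k+1}+\sum_{k<j<n}\varepsilon_je_j+\varepsilon_{n-1}. \tag{3.4}
$$
Hence $|c_k|\le1+\pi/2<3$. The derivative bounds follow from $\partial_kF=ic_k$ and $\partial_lc_k=ic_{\max(k,l)}$.

Since $\sum_k\delta_k=0$, Taylor's formula gives
$$
G(\delta)=\sum_k\frac{\delta_k^2}{2}\int_0^1(1-t)\sin\frac{\theta+t\delta_k}{2}\,dt.
$$
The sine is at most $(\theta+\|\delta\|_\infty)/2$. By concavity it is at least $(1-t)\sin(\theta/2)\ge3(1-t)/(2n)$. This proves (3.3). ∎

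### Long polygons have small signed sums

For a difference body, let $u_j=e_j/|e_j|$ and let $\beta_j$ be the exterior angle at $z_j$. Write
$$
g_j=u_{j-1}-u_j=2\sin(\beta_j/2)\,w_j,
$$
where $w_j$ is the outward unit bisector at $z_j$.

**Lemma 8.** *Let $P$ be a small convex polygon with at most $n$ sides. Suppose that $\operatorname{per}P=\overline L_n-d^2/n^2$, where $0\le d\le1/(2\sqrt n)$. Then $n'=n$, and*
$$
|\beta_j-\theta|\le\frac1n,\qquad \frac2n\le|g_j|\le\frac5n,\qquad
\sum_j(1-|z_j|)\le\frac{d^2}{2n},\qquad \sum_j|z_j-w_j|\le d.
$$
*The code of $P$ satisfies $f\le7d$. After a rotation making $w_0=1$, we also have $\bigl|\sum_{k<j<n}b_jz_j-c_k(0)\bigr|\le7d$ for every $k$.*

*Proof.* Summation by parts gives $\operatorname{per}P=\sum_{j<n'}\langle g_j,z_j\rangle$. Pad the list $\beta_0,\dots,\beta_{n'-1}$ with zeros to obtain a vector $\beta\in\mathbb R^n$ with sum $\pi$. Then
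$$
\frac{d^2}{n^2}=G(\beta-\theta)+\sum_{j<n'}|g_j|\bigl(1-\langle w_j,z_j\rangle\bigr), \tag{3.5}
$$
and all terms are nonnegative. By (3.3), $\|\beta-\theta\|\le2d$. Thus $|\beta_j-\theta|\le2d/\sqrt n\le1/n$. This forces $n'=n$ and gives the bounds on $|g_j|$.

Now (3.5) yields $\sum_j(1-\langle w_j,z_j\rangle)\le d^2/(2n)$. Each summand is at least $1-|z_j|$ and at least $|z_j-w_j|^2/2$. With the Cauchy–Schwarz inequality, this gives the other two displayed bounds.

Rotate so that $w_0=1$. Then $w_j=z_j(\delta')$, where $\delta'_j=(\beta_j+\beta_{j+1})/2-\theta$ and $\|\delta'\|\le2d$. Since the frame is $\varepsilon$-closed, $|F(\delta')|\le d$. Lemma 7 gives $f=|F(0)|\le d+6d$. The same comparison applies to each $c_k$. ∎

### Small signed sums give long polygons

The next lemma shows that the closure equation $F=0$ is nondegenerate, uniformly in $n$ and in the balanced code.

**Lemma 9.** *If $\varepsilon$ is balanced, there is a real-linear map $R:\mathbb C\to H$ such that*
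$$
DF(0)R\xi=\xi,\qquad \|R\xi\|\le3|\xi|,\qquad \|R\xi\|_\infty\le4.5|\xi|/n.
$$

*Proof.* Put $\psi_k=(k+\frac12)\theta$. For $\xi\in\mathbb C$, set
$$
x_k=\varepsilon_k\langle\xi,e^{i\psi_k}\rangle,\qquad
y_k=\varepsilon_k\langle\xi,ie^{i\psi_k}\rangle,\qquad
v_k(\xi)=\frac{x_k-\bar x}{n},
$$
where $\bar x$ is the mean of the $x_k$. The map $v:\mathbb C\to H$ is real-linear.

Assume $|\xi|=1$. Then $\sum x_k^2=n/2$, while $|\sum x_k|$ and $|\sum y_k|$ are at most $1/20$. Thus $\|v(\xi)\|\le1/\sqrt2$ and $\|v(\xi)\|_\infty\le1.01/n$. We shall prove
$$
\Bigl\langle\xi,\sum_kv_k(\xi)c_k(0)\Bigr\rangle\ge0.24. \tag{3.6}
$$
This gives $|DF(0)v(\xi)|\ge0.24|\xi|$ for all $\xi$, so $R=v\circ(DF(0)\circ v)^{-1}$ has the required properties.

Since $v(\xi)\in H$, we may replace $c_k(0)$ in (3.6) by $c_k'=c_k(0)-\varepsilon_{n-1}/2$. By (3.4), $|c_k'|\le3$ and
$$
\langle\xi,c_k'\rangle=\frac{x_k}2\cos\frac\theta2+\Bigl(\frac{y_k}2+\sum_{j>k}y_j\Bigr)\sin\frac\theta2.
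$$
Define $B(t)=\sum_{k<j}t_kt_j\sin(\psi_j-\psi_k)$. Using $x_ky_j-x_jy_k=-\varepsilon_k\varepsilon_j\sin(\psi_j-\psi_k)$, we obtain
$$
\sum_kx_k\langle\xi,c_k'\rangle=\frac n4\cos\frac\theta2+\frac12\Bigl(\sum_kx_k\sum_ky_k-B(\varepsilon)\Bigr)\sin\frac\theta2. \tag{3.7}
$$

We claim that $B(t)\le0$ whenever $\sum t_k\sin\psi_k=0$. The function
$$
h(x)=\sum_{\psi_k<x}t_k\sin(x-\psi_k)
$$
then vanishes at $0$ and at $\pi$, and $h''+h$ is the measure with mass $t_k$ at $\psi_k$. Wirtinger's inequality gives
$$
B(t)=\sum_jt_jh(\psi_j)=\int_0^\pi(h^2-h'^2)\le0.
$$

Apply the claim to $t_k=\varepsilon_k-\frac2n\bigl(\sum_j\varepsilon_j\sin\psi_j\bigr)\sin\psi_k$. Here $|t_k-\varepsilon_k|\le1/(10n)$, so $|t_kt_j-\varepsilon_k\varepsilon_j|\le1/(4n)$. It follows that $B(\varepsilon)\le n/8$.

The second term on the right of (3.7) is therefore at least $-0.1$. Also $|\bar x\sum_k\langle\xi,c_k'\rangle|\le0.15$. The left side of (3.6) is thus at least $\frac14\cos\frac\theta2-\frac1{4n}>0.24$. ∎

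**Lemma 10.** *For every balanced code there is a small polygon with that code, with perimeter at least $\overline L_n-5f^2/n^2$ and width at least $\overline W_n-4f/n^2$.*

*Proof.* If $|\xi|\le1.1f$, then $\|R\xi\|\le3.3f$ and $\|R\xi\|_\infty\le5f/n<\theta$. Lemma 7 gives
$$
|\xi-F(R\xi)|\le f+\tfrac32(3.3f)^2\le1.1f.
$$
By Brouwer's theorem, the map $\xi\mapsto\xi-F(R\xi)$ has a fixed point in this disc. The corresponding $\delta=R\xi$ satisfies $F(\delta)=0$.

By (3.3), $G(\delta)\le5f^2/n^2$. The width is at least
$$
\cos\Bigl(\frac\theta2+\frac{5f}{2n}\Bigr)\ge\overline W_n-\frac{4f}{n^2}.\qquad∎
$$

## 4. The perimeter problem

We prove Theorem 4. Its first two parts imply the perimeter estimate in Theorem 3.

Fix a balanced code $\varepsilon$.

**Existence.** Consider the $\varepsilon$-closed frames in the unit disc with $\sum_j|e_j|\ge\overline L_n-5f^2/n^2$. This set is nonempty by Lemma 10. Lemma 8 applies to each member, with
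$$
d\le\sqrt5f<\frac1{5n}.
$$
All exterior angles lie within $1/n$ of $\theta$. All sides have length at least $|w_{j+1}-w_j|-d\ge1/n$. Limits of such frames are therefore frames, so the set is compact and a maximizer exists.

**The vertices lie on the circle.** Take any maximizer, rotated so that $w_0=1$. The gradient of the perimeter with respect to $z_j$ is $g_j$. Near the maximizer, the only constraints are the linear equation $\sum b_jz_j=0$ and the convex inequalities $|z_j|^2\le1$. The zero vector satisfies the equation and satisfies the inequalities strictly. The Karush–Kuhn–Tucker conditions therefore give
$$
g_j=b_j\lambda+t_jz_j,
$$
where $\lambda\in\mathbb C$, $t_j\ge0$, and $t_j=0$ whenever $|z_j|<1$.

Taking the inner product with $iz_j$ gives
$$
|\langle\lambda,ib_jz_j\rangle|=|g_j|\,|\langle w_j-z_j,iz_j\rangle|\le\frac5n|w_j-z_j|.
$$
Summing over $k<j<n$ and using Lemma 8, we get $|\langle\lambda,ic_k(0)\rangle|\le5d/n+7d|\lambda|$. By Lemma 9,
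$$
|\lambda|^2=\sum_k(R\lambda)_k\langle\lambda,ic_k(0)\rangle\le3|\lambda|\Bigl(\frac{5d}n+7d|\lambda|\Bigr).
$$
Hence $|\lambda|\le16d/n<2/n\le|g_j|$. No $t_j$ can vanish, so $|z_j|=1$ for every $j$.

After another rotation, the frame is $z_j(\delta)$ with $F(\delta)=0$ and $G(\delta)=d^2/n^2$. By (3.3), $\|\delta\|\le2d<1/n$.

**Uniqueness.** Let $\Omega=\{\delta\in H:\|\delta\|<1/n\}$. On $\Omega$, Lemmas 7 and 9 give
$$
|DF(\delta)R\xi-\xi|\le9|\xi|/n\le|\xi|/4.
$$
Thus $DF(\delta)$ maps $H$ onto $\mathbb C$. Every maximizer therefore gives a solution $(\delta,\lambda)\in\Omega\times\mathbb C$ of the Lagrange system
$$
F(\delta)=0,\qquad DG(\delta)v=\langle\lambda,DF(\delta)v\rangle\quad\text{for all }v\in H. \tag{4.1}
$$

We show that (4.1) has only one solution. On $\Omega$,
$$
\frac{\|v\|^2}{2n^2}\le D^2G(\delta)(v,v)=\frac12\sum_kv_k^2\sin\frac{\theta+\delta_k}2\le\frac{2\|v\|^2}{n^2}.
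$$
Since $DG(0)$ vanishes on $H$, we have $|DG(\delta)v|\le2\|v\|/n^3$. Putting $v=R\lambda$ in (4.1) gives $\frac34|\lambda|^2\le6|\lambda|/n^3$, so $|\lambda|\le8/n^3$.

The Hessian of $G-\langle\lambda,F\rangle$ is consequently at least
$$
\Bigl(\frac1{2n^2}-\frac{24}{n^3}\Bigr)\|v\|^2
$$
throughout $\Omega$, and this is positive for $v\ne0$. The critical point $\delta$ is thus the unique minimizer of $G-\langle\lambda,F\rangle$ on $\Omega$. In particular it is the unique minimizer of $G$ on $\Omega\cap\{F=0\}$. Hence $\delta$ is unique, and it determines $\lambda$ and $P_\varepsilon$.

**Part 1.** Every convex $n$-gon whose vertices are close enough to those of $P_\varepsilon$ has code $\varepsilon$. Thus $P_\varepsilon$ is a strict local maximizer modulo congruence. Lemmas 8 and 10 give
$$
\frac{f^2}{49n^2}\le\overline L_n-\operatorname{per}P_\varepsilon\le\frac{5f^2}{n^2},
$$
and (3.2) converts these into the stated bounds.

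**Part 2.** Choose a code $\varepsilon_*$ attaining $\mu_n$. Suppose that a small convex $n$-gon $P$ has $\operatorname{per}P\ge\operatorname{per}P_{\varepsilon_*}$. By Lemma 8 it has a code $\varepsilon$ with $f(\varepsilon)\le7\sqrt5f_*<16f_*$. This code is balanced by Lemma 5. So $\operatorname{per}P\le\operatorname{per}P_\varepsilon$, with equality only if the two polygons are congruent. There are finitely many codes, and part 2 follows.

**Part 3.** Apply Theorem 2 with $z=0$ and $r=\exp(-cn/\log^2n)$. For large $n$, at least $2^nr^2/(2n)$ codes satisfy $|S|\le r$. A congruence class has at most $4n$ codes, arising from the choice of $e_0$ and from reflection. Part 1 then gives at least $2^nr^2/(8n^2)=2^{n-o(n)}$ noncongruent strict local maximizers. Each has deficit at most $13r^2/n^4\le r$. ∎

## 5. Width and equilateral perimeter

We now prove the other two estimates in Theorem 3.

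### Width

Lemma 10 gives $\overline W_n-W_n\le4f_*/n^2\le7\mu_n/n^3$.

For the lower bound, let a small convex $n$-gon $P$ have width $\cos\gamma$, where $0<\gamma<\pi/2$. In $P-P$, let $a_j$ be the signed angle from the outer normal of $e_{j-1}$ to $z_j$. Let $a_j'$ be the signed angle from $z_j$ to the outer normal of $e_j$. Then
$$
|z_j|\cos a_j\ge\cos\gamma,\qquad |z_j|\cos a_j'\ge\cos\gamma,\qquad \sum_{j<n'}(a_j+a_j')=\pi.
$$
Hence $|a_j|,|a_j'|\le\gamma$ and $\gamma\ge\pi/(2n')$.

Write $\gamma=\theta/2+\sigma$ with $\sigma\ge0$. Then $\overline W_n-\cos\gamma\ge\sigma\sin(\theta/2)\ge\sigma/n$. We claim that
$$
\sigma\ge\frac{f_*}{14n}. \tag{5.1}
$$
This is clear if $\sigma\ge n^{-2}$, so assume $\sigma<n^{-2}$. Then $n'=n$, and $P$ has a code.

The $2n$ numbers $\gamma-a_j$ and $\gamma-a_j'$ are nonnegative and sum to $2n\sigma$. After a rotation, $z_j=|z_j|\,z_j(\delta)$, where
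$$
\delta_j=2\sigma-(\gamma-a_j')-(\gamma-a_{j+1}).
$$
Thus $\|\delta\|_1\le4n\sigma$. Also
$$
1-|z_j|\le\frac{\cos a_j-\cos\gamma}{\cos a_j}\le(\gamma-|a_j|)\tan\gamma\le\gamma-a_j.
$$
Since the frame is closed, $|F(\delta)|\le2n\sigma$. Lemma 7 gives $f\le14n\sigma$, which proves (5.1). Therefore
$$
\overline W_n-W_n\ge\frac{f_*}{14n^2}\ge\frac{\mu_n}{10n^3}.
$$

### Equilateral perimeter

We know that $\mu_n>0$ and $\overline L_n-E_n\ge\overline L_n-L_n>0$. It therefore suffices to treat large $n$.

**Lemma 11.** *Let $n$ be large, and let $0\le\rho_j\le n^{-2}$ with $\rho_n=\rho_0$. There is a unique pair $(\delta,\ell)\in\Sigma\times[2/n,4/n]$ such that consecutive points $(1-\rho_j)z_j(\delta)$, $0\le j\le n$, are at distance $\ell$. It depends continuously on $\rho$, and*
$$
\|\delta\|_1+|n\ell-\overline L_n|=O(\|\rho\|_1/n).
$$

*Proof.* With $\alpha_j=\theta+\delta_j$, the distance condition is
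$$
4\sin^2\frac{\alpha_j}2=\frac{\ell^2-(\rho_j-\rho_{j+1})^2}{(1-\rho_j)(1-\rho_{j+1})}=\ell^2\bigl(1+O(\rho_j+\rho_{j+1})\bigr).
$$
For $\ell\in[2/n,4/n]$, this determines $\alpha_j\in(0,\pi)$ as a continuous function of $(\ell,\rho)$ that is strictly increasing in $\ell$. Putting $\alpha=2\arcsin(\ell/2)$, we have
$$
\alpha_j=\alpha+O\bigl((\rho_j+\rho_{j+1})/n\bigr).
$$
The sum $\sum_j\alpha_j$ is below $\pi$ at $\ell=2/n$ and above $\pi$ at $\ell=4/n$. So it equals $\pi$ for exactly one $\ell$, which depends continuously on $\rho$. For this $\ell$ we have $n|\alpha-\theta|=O(\|\rho\|_1/n)$, and both estimates follow. ∎

*Lower bound on the deficit.* Let a small convex equilateral $n$-gon have perimeter $\overline L_n-\Delta$. If $\Delta>n^{-3}/4$, then $\Delta\ge c\mu_n/n^2$ by Lemma 5.

Otherwise Lemma 8 applies. After a rotation, the frame is $(1-\rho_j)z_j(\delta)$ with $\|\rho\|_1\le n\Delta/2\le n^{-2}$. Closure and Lemmas 7 and 11 give
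$$
f_*\le f\le\|\rho\|_1+3\|\delta\|_1=O(n\Delta).
$$
Again $\Delta\ge c\mu_n/n^2$.

*Upper bound on the deficit.* Take a code with $f=f_*$. By Lemma 5, $f=O(n^{-3})$. We close the regular frame by moving at most two of $z_0,\dots,z_{n-1}$ inward.

First we bound the runs of the code. Suppose that $\varepsilon_j$ is constant for $k\le j<l$, so that $l-k\le n$. Put $\chi=|\zeta^l-\zeta^k|$. Project the vectors $\varepsilon_j(\zeta^{j+1}-\zeta^j)$, $k\le j<k+n$, onto the direction of $\varepsilon_k(\zeta^l-\zeta^k)$. The run contributes $\chi$. The absolute values of all $n$ projections sum to a width of the regular $2n$-gon, hence to at most $2$. By (3.1),
$$
2f\ge\chi-(2-\chi),\qquad\text{so}\qquad\chi\le1+f.
$$
Consequently $\cos((l-k)\theta)=1-\chi^2/2>1/3$.

The nonzero vectors $b_j\zeta^j$, $0\le j<n$, are exactly the points $\zeta^j$ at which the extended code changes from $+1$ to $-1$. Two consecutive such points on the circle are separated by two runs. Half the angle between them therefore has cosine greater than $1/3$.

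Write each $\xi\in\mathbb C$ as a nonnegative combination of the two consecutive points whose cone contains it. This defines a continuous map $\xi\mapsto\rho(\xi)$ with
$$
\rho_j\ge0,\qquad \sum_j\rho_jb_j\zeta^j=\xi,\qquad \|\rho\|_1\le3|\xi|.
$$

For $|\xi|\le2f$, apply Lemma 11 to $\rho(\xi)$ and put $z_j=(1-\rho_j)z_j(\delta)$. Then $\|\delta\|_1=O(f/n)$, so
$$
\Psi(\xi):=\sum_jb_jz_j=F(0)-\xi+O(f/n).
$$
For large $n$, the continuous map $\xi\mapsto\xi+\Psi(\xi)$ sends the disc $|\xi|\le2f$ into itself. At a fixed point, $\Psi(\xi)=0$.

We have $|z_j-\zeta^j|=O(f)=O(n^{-3})$. Each side direction therefore differs from that of the regular $2n$-gon by $O(n^{-2})$, and the $z_j$ form an $\varepsilon$-closed frame. The resulting polygon is small and equilateral. By Lemma 11 its perimeter is
$$
n\ell\ge\overline L_n-O(f/n)=\overline L_n-O(\mu_n/n^2).
$$
This completes the proof of Theorem 3. ∎

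## 6. Proof of Theorem 1 and remaining questions

Lemma 5, and Theorem 2 with $z=0$, give
$$
n^{-n/4}\le\mu_n\le\exp(-cn/\log^2n)
$$
for large $n$. Theorem 3 transfers these bounds to the three deficits. For the finitely many other $n\ge128$, the deficits are positive by Theorem 3 and are less than one by comparison with the regular polygon. Adjusting $c$ and $C$ covers these cases. ∎

Two questions remain open. The first is the logarithmic gap in the exponent. Extrapolating Theorem 2 suggests $\mu_n=2^{-n/2+o(n)}$, which by Theorem 3 is equivalent to $\overline L_n-L_n=2^{-n+o(n)}$. We do not prove this. The second concerns the optimal code. Theorem 4 reduces the exact value of $L_n$ to a finite comparison among the codes with $|S|\le16\mu_n$, but it does not identify the winning code or exclude ties.

## References

1. N. Alon, N. Linial and R. Meshulam, *Additive bases of vector spaces over prime fields*, J. Combin. Theory Ser. A 57 (1991), 203–210.
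2. C. Audet, P. Hansen and F. Messine, *The small octagon with longest perimeter*, J. Combin. Theory Ser. A 114 (2007), 135–150.
3. C. Audet, P. Hansen, F. Messine and J. Ninin, *The small octagons of maximal width*, Discrete Comput. Geom. 49 (2013), 589–600.
4. A. Bezdek and F. Fodor, *On convex polygons of maximal width*, Arch. Math. 74 (2000), 75–80.
5. C. Bingane, *Maximal perimeter and maximal width of a convex small polygon*, arXiv:2106.11831.
6. C. Bingane and C. Audet, *Tight bounds on the maximal perimeter of convex equilateral small polygons*, arXiv:2105.10618.
7. D. Grayson, *Reduction theory using semistability*, Comment. Math. Helv. 59 (1984), 600–634.
8. J. Guo and Y. Luo, *Reinhardt's maximum-perimeter polygon problem for n = 16, 32, and 64*, arXiv:2608.08001.
9. B. Mulansky and A. Potschka, *A zonogon approach for computing small polygons of maximum perimeter*, arXiv:2404.01841.
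10. O. Regev and N. Stephens-Davidowitz, *A reverse Minkowski theorem*, Ann. of Math. 199 (2024), 1–49; arXiv:1611.05979.
11. K. Reinhardt, *Extremale Polygone gegebenen Durchmessers*, Jahresber. Deutsch. Math.-Verein. 31 (1922), 251–270.
12. U. Stuhler, *Eine Bemerkung zur Reduktionstheorie quadratischer Formen*, Arch. Math. 27 (1976), 604–610.
13. D. Trela, *Maximum-area small polygons of even order*, arXiv:2608.15666.
14. Xue, Lian, Wang and Zhang, *A note on the maximal perimeter and maximal width of a convex small polygon*, arXiv:2108.13284.
15. *Strongly log-concave measures and lattices*, preprint, arXiv:2610.29238.
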